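# A short proof that displacement level sets in Outer space are connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** Francaviglia and Martino proved that the sublevel sets of the Lipschitz displacement of an automorphism are connected in Outer space, and that the minimally displaced set is connected in the simplicial bordification. We give a short, self-contained proof of their theorem in its full generality. It is a single induction on the dimension of a simplex, using only Stallings folds and linear inequalities. We also show that the simplex-displacement spectrum is discrete.

## 1. Introduction

Let $\mathcal O=\mathcal O(\Gamma)$ be the outer space of a free group, of a free product, or of a finite family of free products. Let $\overline{\mathcal O}^\infty$ be its simplicial bordification. For $\phi\in\operatorname{Out}(\Gamma)$, let $\lambda(X)=\Lambda(X,\phi X)$ be the Lipschitz displacement, and put $\lambda(\phi)=\inf_{\mathcal O}\lambda$. Definitions are in §2.

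A *simplicial path* is a finite concatenation of Euclidean segments, each contained in a closed simplex. Throughout, **connected** means connected by simplicial paths.

**Theorem A** (Francaviglia–Martino). *Let $\phi\in\operatorname{Out}(\Gamma)$.*

1. *For every $\varepsilon>0$, the set $\{X\in\mathcal O:\lambda(X)\le\lambda(\phi)+\varepsilon\}$ is connected.*
2. *The set $\{X\in\overline{\mathcal O}^\infty:\lambda(X)=\lambda(\phi)\}$ is connected.*

**Previous work.** Los [L] used peak reduction to connect the train track representatives of an irreducible automorphism of a free group. Theorem A was proved in [FM17], which was published in two parts [FM21, FM22]. I know of no other proof.

That proof uses the fact that the numbers $\lambda(\sigma)=\inf_\sigma\lambda$, for open simplices $\sigma$, form a well-ordered set. Discreteness of this set was suspected in [FM17]. It was proved for each irreducible $\phi$ by Francaviglia, Martino and Syrigos [FMS, Lemma 3.1.3].

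**What is new.** We deduce Theorem A from a relative statement that is easier to prove. Adjoin the cone point $0$ to the unprojectivized bordification, as a face of every simplex, with $\lambda(0)=0$. For an open simplex $\sigma$, let $\operatorname{St}(\sigma)$ be the union of the open simplices *of $\mathcal O$* whose closure contains $\sigma$. Thus $\operatorname{St}(\{0\})=\mathcal O$. Put
$$U_c(\sigma)=\{X\in \operatorname{St}(\sigma):\lambda(X)<c\}.$$

**Theorem B.** *If $c>\lambda(\phi)$ and $\sigma$ contains a point with $\lambda\le c$, then $U_c(\sigma)$ is nonempty and connected.*

We also prove that the spectrum $\{\lambda(\sigma)\}$ is discrete, with no irreducibility assumption and even when $\phi$ varies (Lemma 4).

The simplifications are as follows.

| In [FM17] | Here |
|---|---|
| Well-ordering, by induction on rank and derivative estimates | One averaging argument (Lemma 4) |
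| Analysis of jumps of $\lambda$; regeneration of maps, horospheres and paths; calibrated paths | A fact about linear inequalities (Lemma 5) and the induction in §4 |
| Train tracks, including train tracks at infinity | One fold at a generic point (Lemma 6) |
| An optimization flow and an appendix of estimates | An explicit formula (Lemma 7) |

**Borrowed ideas.** Peak reduction, convexity of sublevel sets in a simplex, and the idea of imitating a fold in neighbouring simplices are taken from [FM17]. Small folds directed by optimal maps are used in [B, FM15]. Lemma 4 is related to the valence-two homotopy of [BH] and to the minimization of spectral radii over matrices with independently chosen rows [P]. Section 2 is standard, and its three lemmas are proved for completeness. No result about displacement is quoted.

## 2. Background

### Trees

The data $\Gamma$ consist of nontrivial groups $H_1,\dots,H_k$, each with a decomposition
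$$H_i=G_{i1}*\dots*G_{ip_i}*F_{n_i}.$$
The $G_{ij}$ are arbitrary nontrivial groups, and their conjugates are called *peripheral*. We represent $\phi$ by a bijection of $G=H_1\sqcup\dots\sqcup H_k$ that maps each $H_i$ isomorphically onto some $H_j$ and permutes the peripheral subgroups. All arguments read the same for every $k$.

A *tree* is a disjoint union $T=T_1\sqcup\dots\sqcup T_k$, where $T_i$ is a metric simplicial tree with an isometric action of $H_i$. We require finitely many edge orbits, no inversions, trivial edge stabilizers, and that each peripheral subgroup fix a vertex. Trees need not be minimal, and components may be points. A vertex is *free* if its stabilizer is trivial. A nontrivial group element fixes at most one point.

All constructions are equivariant. Subforests $A\subset T$ are invariant and contain all vertices. The tree $T/A$ is obtained by collapsing each component of $A$ to a point.

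Let $\overline{\mathcal O}$ be the set of minimal trees up to equivariant isometry. We give these trees the fewest possible vertices unless we say otherwise. Any tree determines a point of $\overline{\mathcal O}$, namely its minimal subtree.

The tree with no edges is $0$, and $\overline{\mathcal O}^\infty=\overline{\mathcal O}\setminus\{0\}$. The outer space $\mathcal O$ consists of the trees whose nontrivial vertex stabilizers are all peripheral. We assume $0\notin\mathcal O$, as otherwise there is nothing to prove.

Varying the edge lengths of $T$ gives its *open simplex* $\sigma_T$, which is an open cone. The faces of $\sigma_T$ are obtained by collapsing subforests. We write $\sigma\preceq\tau$ if $\sigma\subset\bar\tau$. We use three standard facts (see [GL] and [FM21, §2] for this setting).

* $\overline{\mathcal O}$ is the cone on a finite-dimensional simplicial complex, and $\sigma_{T/A}\preceq\sigma_T$ for every tree $T$, minimal or not.
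* Every simplex is a face of a simplex of $\mathcal O$. (Blow up each non-free vertex using the action of its stabilizer on a tree of $\mathcal O$.)
* A tree that maps equivariantly to a tree of $\mathcal O$ is in $\mathcal O$. In particular, a simplex with a face in $\mathcal O$ lies in $\mathcal O$.

The translation length $\ell_T(\gamma)$ of $\gamma\in G$ is a linear function of $T$ on each closed simplex. Its coefficients with respect to the edge lengths are nonnegative integers.

### Maps and displacement

A *map* $T\to W$ is equivariant, sends $T_i$ to $W_i$, and sends each edge at constant speed onto an arc or a point. A non-free vertex must go to the point fixed by its stabilizer. The image of one vertex in each free orbit may be chosen at will.

Thus maps exist exactly when every vertex group of $T$ fixes a point of $W$. This holds if $T\in\mathcal O$. It also holds if $\ell_W\le K\ell_T$ for some $K$, because two nontrivial elliptic elements with different fixed points have a hyperbolic product.

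Let $\Lambda(T,W)$ be the infimum of the Lipschitz constants of maps $T\to W$, or $\infty$ if there are none. A *candidate* of $T$ is a hyperbolic element whose axis has at most two edges of each orbit in a fundamental domain. The next lemma goes back to White; see [FM11, B, FM15].

**Lemma 1.** *If $\Lambda=\Lambda(T,W)$ is finite, some map attains it. If moreover $\Lambda>0$, then $\ell_W(\gamma)=\Lambda\,\ell_T(\gamma)$ for some candidate $\gamma$ of $T$.*

*Proof.* Describe a map by giving, for one vertex $v$ in each free orbit, an edge of $W$ and the position $s_v$ of the image of $v$ on it. Put $s_v=0$ if the image of $v$ is forced. Each edge of $T$ has image of length $|a\pm s_v\pm s_w|$, where $a$ is a sum of edge lengths of $W$. Along a minimizing sequence the numbers $a$ are bounded, so only finitely many such systems of formulas occur. Each attains its minimum, since the $s_v$ range over compact intervals.

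Now let $\Lambda>0$. Call an edge *taut* if it is stretched by $\Lambda$, and choose a minimizer $h$ with the fewest orbits of taut edges. We claim that each oriented taut edge $e$ can be followed by a taut edge $e'$ so that $h$ is injective on $ee'$.

If the terminal vertex $v$ of $e$ is non-free, take a translate of $\bar e$ by a nontrivial element fixing $v$. If $v$ is free and there is no such $e'$, the images of all taut edges at $v$ leave $h(v)$ in the same direction. Moving $h(v)$ slightly in that direction contradicts the choice of $h$.

So there is an infinite path $e_1e_2\cdots$ of taut edges on which $h$ is injective. The first repetition $e_j=\gamma e_i$ of an orbit of oriented edges gives $\gamma$. ∎

Let $\phi T$ be $T$ with $\gamma$ acting as $\phi(\gamma)$, and put $\lambda(T)=\Lambda(T,\phi T)$. A map $T\to\phi T$ is the same as a self-map $f$ of $T$ with $f\gamma=\phi(\gamma)f$. At a boundary point, $\lambda$ is finite exactly when the collapsed core subgraph is $\phi$-invariant, as in [FM17]. On $\mathcal O$ we have $1\le\lambda<\infty$, since maps to minimal trees are onto and $\phi$ preserves covolume.

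By Lemma 1,
$$\lambda(T)\le c\iff \ell_T(\phi\gamma)\le c\,\ell_T(\gamma)\quad\text{for all }\gamma\in G.$$
This has two consequences.

**Convexity.** The set $C_c(\sigma)=\{x\in\bar\sigma:\lambda(x)\le c\}$ is a closed convex cone. Hence $\{x\in\bar\sigma:\lambda(x)<c\}$ is also convex.

Call the relative interior points of $C_c(\sigma)$ *generic*. A linear form that is nonnegative on $C_c(\sigma)$ and vanishes at a generic point vanishes on all of $C_c(\sigma)$. Applying this to the edge lengths shows that the generic points lie in a single open face $\sigma^c$ of $\sigma$. It is the largest open face that meets $C_c(\sigma)$. In particular, $\sigma\preceq\tau$ implies $\sigma^c\preceq\tau^c$.

**Sandwich principle.** If there are 1-Lipschitz maps $X\to Y\to c^{-1}\phi X$, then $\lambda(Y)\le c$. Indeed,
$$\ell_Y(\phi\gamma)\le\ell_X(\phi\gamma)\le c\,\ell_Y(\gamma).$$

### Folds

Let $h:T\to W$ be 1-Lipschitz. Subdivide both trees so that each edge maps onto an edge or a vertex. Suppose that two distinct edges $e_1,e_2$ with a common origin map onto the same edge. They lie in different orbits, because $W$ has trivial edge stabilizers and no inversions.

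Shrink both to the length of their image, and identify initial segments of equal length [S]. The result is a tree through which $h$ factors by 1-Lipschitz maps. It is a *full fold* of $h$ if the whole edges are identified, and a *partial fold* otherwise. Up to edge lengths, a partial fold collapses both to $T$ and to the full fold. So all three lie in one closed simplex.

**Lemma 2.** *Let $h:X\to W$ be 1-Lipschitz, with $W\in\mathcal O$, and let $A\subset X$ be a subforest. Then $h$ factors into 1-Lipschitz maps*
$$X=X_0\to X_1\to\dots\to X_n\to W,$$
*where the $X_i$ are the vertices of a simplicial path in $\operatorname{St}(\sigma_{X/A})$. If $A_n$ is the image of $A$ in $X_n$, then $X_n/A_n=X/A$, and $X_n\to W$ is injective on each component of $A_n$.*

*Proof.* Subdivide as above. Collapse the edges of $A$ that map to vertices. Then fully fold pairs of edges of $A$ for as long as possible. Each fold lowers the number of edge orbits, and no step changes $X/A$. At the end the map is locally injective on $A_n$, hence injective on its components. Every $X_i$ maps to $W$, so it lies in $\mathcal O$. ∎

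**Lemma 3.** *For every $\sigma$, the set $\operatorname{St}(\sigma)$ is nonempty and connected.*

*Proof.* Nonemptiness was noted above. Let $X,Y\in\operatorname{St}(\sigma)$, with subforests $A,B$ such that $X/A$ and $Y/B$ lie in $\sigma$. Identify these two quotients as simplicial trees, subdividing if necessary. Cut each edge of $X$ outside $A$ into thirds, and add the outer thirds to $A$.

Choose a map $X\to Y$ that sends each middle third onto the corresponding edge of $Y$, and each component of $A$ into the corresponding component of $B$. This is possible because a non-free vertex is automatically sent to the correct component: its stabilizer fixes only one vertex of $Y/B$.

Scale $X$ so that the map is 1-Lipschitz, and apply Lemma 2. The map $X_n\to Y$ is injective on the components of $A_n$ and induces a bijection $X_n/A_n\to Y/B$. It is therefore injective, and it is onto since $Y$ is minimal. So $X_n\in\sigma_Y$. ∎

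## 3. The ingredients

### Discreteness

**Lemma 4.** *Suppose $\sigma$ has $N\ge1$ edge orbits and $\lambda(\sigma)<\infty$. Then $\lambda(\sigma)$ is the spectral radius of a nonnegative integer $N\times N$ matrix. Consequently, as $\sigma$ and $\phi$ vary, only finitely many values $\lambda(\sigma)$ lie below any given bound.*

*Proof.* The spectral radius $\rho(M)$ of a nonnegative matrix is the infimum of the $r$ such that $Mx\le rx$ for some positive column vector $x$. The same holds with $wM\le rw$ and positive row vectors $w$.

Let $T\in\sigma$, with edge orbits represented by $e_1,\dots,e_N$. For a map $f:T\to\phi T$ sending vertices to vertices, let $(M_f)_{ij}$ be the number of translates of $e_j$ in $f(e_i)$. Integer matrices of bounded size and bounded spectral radius have only finitely many characteristic polynomials. It therefore suffices to prove
$$\lambda(\sigma)=\inf_f\rho(M_f).$$
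With edge lengths $x$, the arc $f(e_i)$ has length $(M_fx)_i$. Hence $\lambda(\sigma)\le\rho(M_f)$.

Conversely, let $x\in\sigma$ and $r>\lambda(x)$. Let $g:x\to\phi x$ be a $\lambda(x)$-Lipschitz map. For $p$ in the interior of an edge, let $n_i(p)$ be the number of translates of $p$ in $g(e_i)$. Let $B_{ij}$ be the mean of $n_i$ over $e_j$. Then $(Bx)_i$ is the length of $g(e_i)$, so $\rho(B)\le\lambda(x)<r$. Choose $w>0$ with $wB\le rw$.

In the interior of each $e_j$, choose a point $p_j$ that is not the image of a vertex and at which $\sum_iw_in_i$ is at most its mean:
$$\sum_i w_i\,n_i(p_j)\le (wB)_j\le r\,w_j .$$
The translates of the $p_j$ cut the tree into pieces, each containing exactly one vertex. For each vertex $v$, let $f(v)$ be the vertex in the same piece as $g(v)$. This defines a map with $(M_f)_{ij}=n_i(p_j)$. Thus $wM_f\le rw$, and $\rho(M_f)\le r$. ∎

### Enlarging a simplex when the inequality is strict

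**Lemma 5.** *Let $\Delta$ be an open simplex of $\mathcal O$ with $\lambda(\Delta)\le b$. If $Z\in\bar\Delta\setminus\Delta$ and $\lambda(Z)<b$, then $\sigma_Z$ is a proper face of $\Delta^b$.*

*Proof.* Fix $X\in\Delta$. For the candidates $\gamma$ of $X$, consider the following linear inequalities in $x\in\bar\Delta$:
$$\ell_x(\phi\gamma)\le b\,\ell_x(\gamma).\tag{1}$$
The integer coefficients of $\ell_x(\gamma)$ are at most $2$. Those of $\ell_x(\phi\gamma)$ are bounded too, since $\ell_X(\phi\gamma)\le\lambda(X)\ell_X(\gamma)$. So (1) is a finite system.

This system defines $C_b(\Delta)$. Indeed, suppose $x$ satisfies it. For each $\varepsilon>0$, Lemma 1 applied to the trees $bx+\varepsilon X\in\Delta$ and $\phi x$ gives $\ell_x\circ\phi\le b\,\ell_x+\varepsilon\ell_X$.

Let $E\neq\emptyset$ be the set of coordinates that vanish at $Z$. Take $X_n\in\Delta$ with $\lambda(X_n)\to\lambda(\Delta)$. Set the coordinates of $X_n$ outside $E$ to zero, and rescale so that the others sum to $1$. Let $y$ be a limit point of the resulting vectors.

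If $\ell_Z(\gamma)=0$, then $\ell_Z(\phi\gamma)=0$ as well. In that case (1) involves only coordinates in $E$, and so holds at $y$. If $\ell_Z(\gamma)>0$, then (1) is strict at $Z$. Hence $Z+\varepsilon y\in C_b(\Delta)$ for small $\varepsilon>0$. This point has strictly larger support than $Z$. ∎

### Enlarging a simplex at a minimum

**Lemma 6.** *Suppose that $\lambda$ attains a minimum $c>\lambda(\phi)$ on the open simplex $\sigma$. Then there are a point $Z\in\sigma$ and a partial fold $Z'$ of a 1-Lipschitz map $Z\to c^{-1}\phi Z$ such that $\sigma$ is a proper face of $\sigma_{Z'}$.*

*Proof.* Let $Z$ be a generic point of $C_c(\sigma)$. Then $Z\in\sigma$ and $\lambda(Z)=c$. Call $\gamma$ *tight* if $\ell_Z(\phi\gamma)=c\,\ell_Z(\gamma)>0$. Tight elements exist by Lemma 1.

If $\phi^n\gamma$ were tight for all $n\ge0$, then every $X\in\mathcal O$ would satisfy
$$c^n\ell_Z(\gamma)=\ell_Z(\phi^n\gamma)\le\Lambda(X,Z)\,\lambda(X)^n\,\ell_X(\gamma).$$
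This would force $c\le\lambda(\phi)$. So there is a tight $\gamma$ such that $\phi\gamma$ is not tight.

Take a 1-Lipschitz map $g:Z\to c^{-1}\phi Z$. Since $\phi\gamma$ is hyperbolic and not tight, $g$ is not isometric on its axis. If $g$ shortens an edge of this axis, obtain $Z'$ by shortening that edge orbit slightly. Otherwise $g$ folds two consecutive edges of the axis, and we let $Z'$ be a partial fold of them.

In either case $g$ factors through $Z'$ by 1-Lipschitz maps. So $\lambda(Z')\le c$ by the sandwich principle, and
$$\ell_{Z'}(\phi\gamma)<\ell_Z(\phi\gamma)\le c\,\ell_{Z'}(\gamma).$$
But the linear form $c\,\ell_x(\gamma)-\ell_x(\phi\gamma)$ is nonnegative on $C_c(\sigma)$ and vanishes at the generic point $Z$. It therefore vanishes on all of $C_c(\sigma)$, so $Z'\notin\bar\sigma$. Thus $Z'$ is a partial fold, and $\sigma$ is a proper face of its simplex. ∎

### Following a fold

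The next lemma lets us add two Lipschitz maps when we add two metrics.

**Lemma 7.** *Let $d_0,d_1$ be path pseudometrics on one component of a tree, and suppose $d=d_0+d_1$ is a metric. Let $m(p_0,p_1)$ be the point of $[p_0,p_1]$ at $d$-distance $d_1(p_0,p_1)$ from $p_0$, and hence $d_0(p_0,p_1)$ from $p_1$. Then*
$$d\big(m(p_0,p_1),m(p_0',p_1')\big)\le d_0(p_0,p_0')+d_1(p_1,p_1').$$

*Proof.* Call the two points $m$ and $m'$. For any $y$, the point $m$ lies on $[p_0,y]$ or on $[p_1,y]$. In the first case,
$$d(m,y)=d(p_0,y)-d_1(p_0,p_1)\le d_0(p_0,y)+d_1(p_1,y).$$
By symmetry, the same upper bound holds in the second case.

By symmetry again, assume $m\in[p_0,m']$. Applying the bound to $m'$, with $y=p_0$, gives
$$d(m,m')=d(m',p_0)-d_1(p_0,p_1)\le d_0(p_0',p_0)+d_1(p_1',p_0)-d_1(p_0,p_1).$$
The triangle inequality for $d_1$ finishes the proof. ∎

**Lemma 8.** *Let $Z\in\overline{\mathcal O}$, and let $Z'$ be a partial fold of a 1-Lipschitz map $g:Z\to c^{-1}\phi Z$. Then every $X\in U_c(\sigma_Z)$ is joined within $U_c(\sigma_Z)$ to a point of $U_c(\sigma_{Z'})$.*

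*Proof.* Subdivide so that the folded edges $e_1,e_2$ of $Z$ map onto the same arc $J$, contained in an edge. Subdivide $X$ so that the collapse $q:X\to Z$ is simplicial. We regard $e_1,e_2$ also as edges of $X$.

*Step 1: a map close to $g$, with Lipschitz constant less than $c$.* Let $f_1:X\to\phi X$ be $\lambda(X)$-Lipschitz. Choose $f_0:X\to\phi X$ with $qf_0=gq$ on vertices. For a free vertex, any preimage will do. For a non-free vertex the equality is automatic, since both sides are fixed by the same nontrivial group.

For $t>0$, put $d_0=q^*d_Z$ and $d_1=t\,d_X$. The metric $d=d_0+d_1$ defines the point $X_t=Z+tX$ of $\sigma_X$. Define $f:X_t\to\phi X_t$ on vertices by
$$f(v)=m(f_0v,f_1v).$$
For each edge $[v,w]$, Lemma 7 gives
$$d(fv,fw)\le c\,d_0(v,w)+\lambda(X)\,d_1(v,w)<c\,d(v,w).$$
So $f$ has Lipschitz constant $c'<c$. By convexity, the segment from $X$ to $X_t$ lies in $U_c(\sigma_Z)$.

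We also have
$$d_Z(qfv,gqv)\le d(fv,f_0v)=t\,d_X(f_0v,f_1v),$$
which tends to $0$ with $t$. Let $y$ be the point of $X$ lying over the midpoint of $J$. For small $t$, the arcs $f(e_1)$ and $f(e_2)$ both cross $y$, in the same direction. Fix such a $t$, and let $x_i$ be the interior point of $e_i$ with $f(x_i)=y$.

*Step 2: folding.* Let $A\subset X_t$ be the forest collapsed by $q$, together with all translates of the initial segments of $e_1,e_2$ ending at $x_1,x_2$. Since $e_1,e_2$ lie in different orbits, $X_t/A$ is $Z$ up to edge lengths. The points $x_1,x_2$ lie in the same component of $A$.

Apply Lemma 2 to $A$ and $f:X_t\to c'^{-1}\phi X_t$. Since $f(x_1)=f(x_2)$, the points $x_1,x_2$ are identified in the last tree $X_n$. The remaining parts of $e_1,e_2$ now have a common origin, and their images begin with a common arc. Let $X'$ be a partial fold of them. Collapsing the image of $A$ in $X'$ gives $Z'$ up to edge lengths, so $X'\in\operatorname{St}(\sigma_{Z'})$.

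We have obtained a simplicial path from $X_t$ to $X'$ in $\operatorname{St}(\sigma_Z)$. All its vertices have $\lambda\le c'$ by the sandwich principle. By convexity, the whole path lies in $U_c(\sigma_Z)$. ∎

## 4. Proof of Theorem B

We use downward induction on $\dim\sigma$. Since dimensions are bounded, we may assume the theorem, at every level greater than $\lambda(\phi)$, for all simplices that have $\sigma$ as a proper face. Note that $\sigma\preceq\tau$ implies $U_c(\tau)\subset U_c(\sigma)$.

**Case 1: the minimum of $\lambda$ on $\sigma$ is $c$.** Take $Z'$ from Lemma 6. It has $\lambda(Z')\le c$, so $U_c(\sigma_{Z'})$ is nonempty and connected by induction. By Lemma 8, every point of $U_c(\sigma)$ is joined to this subset within $U_c(\sigma)$.

**Case 2: some $Z\in\sigma$ has $\lambda(Z)<c$.** If $\sigma\subset\mathcal O$, then $Z\in U_c(\sigma)$. By convexity, each point of $U_c(\sigma)$ is joined to $Z$ by a segment in $U_c(\sigma)$. So suppose $\sigma\not\subset\mathcal O$.

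A *chain* is a sequence $\Delta_0,\dots,\Delta_n$ of open simplices in $\operatorname{St}(\sigma)$, with $n\ge0$, such that of any two consecutive ones, one is a face of the other. Its *height* is $\max_i\lambda(\Delta_i)$. A simplicial path in $U_b(\sigma)$ passes through a chain of height less than $b$. Conversely, given such a chain, any choice of points with $\lambda<b$ in its simplices gives a simplicial path in $U_b(\sigma)$.

*Claim. If a chain has height $b\ge c$, then some nonempty connected subset of $U_b(\sigma)$ contains all points of $\Delta_0\cup\Delta_n$ with $\lambda<b$.*

By Lemma 5, $\sigma$ is a proper face of each $\Delta_i^b$. By induction, each $U_b(\Delta_i^b)$ is nonempty and connected. Consecutive faces $\Delta_i^b$ are nested, so consecutive sets $U_b(\Delta_i^b)$ are nested too. Their union is therefore connected. It contains the required points, because $\Delta_i\subset\operatorname{St}(\Delta_i^b)$. This proves the claim.

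By Lemmas 3 and 4, there is a one-term chain of least height $b$. If $b\ge c$, the claim gives $U_b(\sigma)\ne\emptyset$, contradicting minimality. So $b<c$, and $U_c(\sigma)$ is nonempty.

Now let $X,Y\in U_c(\sigma)$. By Lemmas 3 and 4, there is a chain from $\sigma_X$ to $\sigma_Y$ of least height $b$. If $b\ge c$, the claim joins $X$ to $Y$ in $U_b(\sigma)$, again contradicting minimality. So $b<c$, and $X$ and $Y$ are joined in $U_c(\sigma)$. ∎

## 5. Proof of Theorem A

Theorem B for $\sigma=\{0\}$ says that $U_c=\{X\in\mathcal O:\lambda(X)<c\}$ is connected for every $c>\lambda(\phi)$.

**Part 1.** Let $c=\lambda(\phi)+\varepsilon$, and let $X\in\mathcal O$ satisfy $\lambda(X)\le c$. By Theorem B, there is a point $Y\in U_c(\sigma_X)$. The segment from $X$ to $Y$ lies in $\mathcal O$, and $\lambda\le c$ along it by convexity. So every point of the sublevel set is joined, within that set, to its connected subset $U_c$.

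**Part 2.** Put $\mu=\lambda(\phi)\ge1$ and $\mathcal M=\{Z\in\overline{\mathcal O}:\lambda(Z)=\mu\}$. Note that $0\notin\mathcal M$. Let $\mathcal P$ be the set of open simplices $\Delta\subset\mathcal O$ with $\lambda(\Delta)=\mu$. By Lemma 4, we can choose $c>\mu$ so that $\mathcal P$ is exactly the set of open simplices meeting $U_c$.

Let $\Delta\in\mathcal P$. Every generic point $Z$ of $C_\mu(\Delta)$ lies in $\mathcal M$. Otherwise $\lambda(Z)<\mu$, so $Z\notin\Delta$, and Lemma 5 contradicts $Z\in\Delta^\mu$.

A segment from a generic point to any point of $C_\mu(\Delta)$ consists of generic points, except possibly at its far end. Hence $\mathcal M\cap\bar\Delta$ is nonempty and connected.

These sets cover $\mathcal M$. Indeed, if $Z\in\mathcal M$, then $U_c(\sigma_Z)\ne\emptyset$ by Theorem B, so $Z\in\bar\Delta$ for some $\Delta\in\mathcal P$.

Finally, since $U_c$ is connected, any two members of $\mathcal P$ are joined by a chain in $\mathcal P$. Along such a chain, consecutive sets $\mathcal M\cap\bar\Delta$ are nested. Therefore $\mathcal M$ is connected. ∎
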